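\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amssymb,esint}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The DSW equation as a high friction limit]{The Diffusive Wave Approximation as the high friction limit of the Shallow Water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B25, 35K65, 35L65, 35Q35}
\keywords{shallow water equations, Manning friction, relaxation limit, doubly nonlinear parabolic equations}

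\begin{abstract}
We derive the diffusive wave approximation
$$\partial_t u-\nabla\cdot\big((u-z)^\alpha|\nabla u|^{\gamma-1}\nabla u\big)=f$$
from the two-dimensional shallow water equations with friction. The flows may be large and may contain shocks and dry regions. The exponent $\alpha=\gamma+1$ turns out to be critical. For $\alpha\le\gamma+1$, which includes Ch\'ezy's law, weak solutions converge along subsequences under a mild bound on the depth. For $\alpha>\gamma+1$, which includes Manning's law, they converge if the friction is cut off at a small depth, and they can fail to converge to a solution if it is not. In one dimension, entropy solutions converge also for the exact Manning law.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this work is the validity of the diffusive wave approximation of the shallow water equations (DSW),
\begin{equation}\label{DSW}
\partial_t u-\nabla\cdot\big((u-z)^\alpha|\nabla u|^{\gamma-1}\nabla u\big)=f .
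\end{equation}
Here $z$ is the land elevation, $u\ge z$ is the water level and $f$ is the rainfall. In terms of the depth $h=u-z$ and the velocity $U$, the shallow water equations with friction are
\begin{equation}\label{SW}
\begin{aligned}
\partial_t h+\nabla\cdot(hU)&=f,\\
\e\big[\partial_t(hU)+\nabla\cdot(hU\otimes U)\big]+\nabla\tfrac{h^2}{2}+h\nabla z&=-F,
\end{aligned}
\qquad F=h\,\frac{|U|^{\frac1\gamma-1}U}{h^{\frac{\alpha-1}{\gamma}}}.
\end{equation}
The units are such that gravity balances friction, and $\e$ is the square of the Froude number. Manning's law is the case $(\alpha,\gamma)=(\frac53,\frac12)$ and Ch\'ezy's law is the case $(\frac32,\frac12)$. Setting $\e=0$ and solving for $U$ gives \eqref{DSW}. We ask whether solutions of \eqref{SW} really approach solutions of \eqref{DSW} as $\e\to0$.

The mathematical literature on \eqref{DSW} takes this step for granted. Alonso, Santillana and Dawson \cite{AlSaDa} studied the case $z=0$. Singer and Vestberg \cite{SiVe} introduced weak solutions for general $z$ and proved that they are locally bounded. H\"older continuity for a related range of exponents is treated in \cite{SiVe2}, and existence in \cite{BoDiVe}. The limit $\e\to0$ has been examined by formal expansions and by numerical schemes, see \cite{BeLeTu,HuBoXi}.

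The closest rigorous results concern gas dynamics, where friction is proportional to mass. For linear friction, Marcati and Milani \cite{MaMi} obtained the porous medium equation in one dimension by compensated compactness, see also \cite{MaRu}. Lattanzio and Tzavaras \cite{LaTz} treated several dimensions when the limit is smooth and positive. Egger and Giesselmann \cite{EgGi} handled quadratic friction for regular subsonic one-dimensional flows away from vacuum. All these friction laws correspond to $\alpha=1$. We know of no earlier convergence result for the laws of Ch\'ezy and Manning, and of no result for nonlinear friction that permits dry regions.

We consider the full range $0<\gamma<1<\alpha<2$ and prove three theorems. The first derives \eqref{DSW} in two dimensions, for large and ill-prepared data, without assuming any regularity or positivity of the limit. It needs a cut-off of the friction at a small depth when $\alpha>\gamma+1$. The second shows that the cut-off cannot be omitted for any such $\alpha$. The third shows that one-dimensional entropy solutions need no cut-off for Manning's law.

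There are two main difficulties. First, for $\alpha>1$ the dissipation $F\cdot U$ is not a convex function of $(h,hU)$, so that strong convergence of the depth is indispensable. Second, for $\alpha>\gamma+1$ the dissipation does not control the force. For Manning's law $|F|=h^{-1/9}(F\cdot U)^{2/3}$, so an almost dry patch can exert a large force at almost no cost in energy. One would like to multiply the momentum equation by a function of $h$ that vanishes near $h=0$, but $h$ has no derivatives. We make this possible by a quantitative estimate for the increments of $h$ on a small, $\e$-dependent scale. The counterexample exploits the same mechanism: many tiny, almost dry islands hold a whole sheet of water on a slope.

Several tools are borrowed. Testing with $\nabla\Delta^{-1}h$ is due to Lions \cite{Li}, and applying a div-curl identity to increments follows Golse and Perthame \cite{GoPe}. The nonlinear flux is identified by an energy argument familiar from gradient flows \cite{Se}. In one dimension we use the kinetic entropies of \cite{LiPeTa,LiPeSo} and space-dependent invariant regions in the spirit of Tsuge \cite{Ts}. The counterexample uses the convex integration of De Lellis and Sz\'ekelyhidi \cite{DeSz}, together with the observation from \cite{FeGwSw} that friction is linear in the momentum once depth and speed are prescribed.

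Section \ref{setting} contains the definitions and the main results, and Section \ref{prelim} some auxiliary tools. In Section \ref{energy} we establish the estimates that lead to the convergence proof in Section \ref{conv}. Section \ref{fail} gives the counterexample and Section \ref{oned} treats one-dimensional flows.

\section{Setting and main results}\label{setting}

Let $\T=\R^2/\mathbb Z^2$ and $\T_T=\T\times(0,T)$. We assume that $0\le f\in L^\infty(\T_T)$ and that $z$ is a Lipschitz function on $\R^2$ with periodic gradient, so inclined beds are allowed. For $0<\gamma<1<\alpha<2$ we put
$$
p=\gamma+1,\qquad p'=1+\tfrac1\gamma,\qquad a=\tfrac\alpha p,\qquad \sigma=(a-1)p',\qquad r=\max\{3,p'\}.
$$
Then $p'>2$, $\frac12<a<\min\{2,p'-1\}$ and $1+\sigma=\frac{\alpha-1}{\gamma}>0$. For a cut-off depth $\delta\in[0,1]$ we take the friction in \eqref{SW} to be
\begin{equation}\label{law}
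F=c(h)|U|^{p'-2}U,\qquad c(h)=h\max\{h,\delta\}^{-1-\sigma},\qquad c(0)=0 .
\end{equation}
The choice $\delta=0$ is the exact law. The energy is $E(t)=\frac12\int_\T\e h|U|^2+h^2\dd x$.

\begin{defin}\label{defSW}
Let $h_0\ge0$ and $U_0$ have finite energy $E_0$. A measurable pair $(h,U)$ with $h\ge0$, and $U=0$ on $\{h=0\}$, is a \emph{weak solution} of \eqref{SW} if the following holds. The energy is essentially bounded, $F$ and $F\cdot U$ are integrable, the equations hold in the sense of distributions with initial values $h_0$ and $h_0U_0$, and
\begin{equation}\label{EI}
-\int_0^T\zeta'E\dd t+\iint_{\T_T}\zeta\,F\cdot U\le\zeta(0)E_0+\iint_{\T_T}\zeta\,(fh-hU\cdot\nabla z)
\end{equation}
for all nonnegative $\zeta\in C^1_0([0,T))$.
\end{defin}

As in \cite{SiVe}, the gradient in \eqref{DSW} has to be understood through a power of the depth. The field $\Xi$ below stands for $h^a\nabla u$.

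\begin{defin}\label{defDSW}
The function $u=h+z$ is an \emph{energy solution} of \eqref{DSW} if $0\le h\in C([0,T];L^2(\T))$, $h^{1+a}\in L^p(0,T;W^{1,p}(\T))$, and $\partial_th+\nabla\cdot q=f$ in the sense of distributions, where
\begin{equation}\label{flux}
q=-h^a|\Xi|^{p-2}\Xi,\qquad \Xi=\tfrac1{1+a}\nabla h^{1+a}+h^a\nabla z .
\end{equation}
\end{defin}

We consider a sequence $\e\to0$ and weak solutions $(h_\e,U_\e)$ with cut-off depths $\delta_\e$, such that
\begin{equation}\label{data}
\delta_\e\to0,\qquad E_{0,\e}\le M,\qquad h_{0,\e}\rightharpoonup h_0\ \text{ in }L^2(\T).
\end{equation}
In particular, the initial velocities may be of size $\e^{-1/2}$. We write $H_\e=\max\{1,\|h_\e\|_{L^\infty}\}$.

\begin{theo}\label{main}
Assume \eqref{data} and
\begin{equation}\label{small}
\e^{1/r}H_\e^5\to0\quad\text{if }\alpha\le\gamma+1,\qquad\quad
\e^{1/r}H_\e^5\,\delta_\e^{1-a}\to0\quad\text{if }\alpha>\gamma+1 .
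\end{equation}
Then there is an energy solution $u=h+z$ of \eqref{DSW} with $h(0)=h_0$ such that, along a subsequence,
\begin{enumerate}
\item[(i)] $h_\e\to h$ in $L^3(\T_T)$ and $h_\e U_\e\to q$ in $L^1(\T_T)$, with $q$ as in \eqref{flux};
\item[(ii)] $\int_\T\e h_\e|U_\e|^2+|h_\e-h|^2\dd x\to0$ in $L^\infty_{\rm loc}(0,T)$.
\end{enumerate}
If $h_0\in L^{\beta+1}(\T)$ with $\beta=1+\frac\alpha\gamma$, then $h^\beta\in L^p(0,T;W^{1,p}(\T))$, so that $u$ is a weak solution in the sense of \cite[Definition 2.1]{SiVe}.
\end{theo}

For Ch\'ezy's law one may thus take $\delta_\e=0$, and the depth may grow like $o(\e^{-1/15})$. For Manning's law and bounded depths, \eqref{small} says that $\delta_\e\gg\e^3$. The next result shows that the threshold $\alpha=\gamma+1$ is sharp.

\begin{theo}\label{counter}
Let $\alpha>\gamma+1$ and $f=0$, and let $z$ be smooth, periodic and not constant. There is $N=N(\alpha,\gamma)$ such that for all small $\e$ the system \eqref{SW} with the exact friction law has a bounded weak solution with $\e^N\le h_\e\le1$, for which
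$$
\sup_{0\le t<T}\int_\T\e h_\e|U_\e|^2+|h_\e-1|^2\dd x\to0\qquad\text{and}\qquad h_\e U_\e\to0\ \text{ in }L^1(\T_T).
$$
The limit $u=1+z$ does not solve \eqref{DSW}.
\end{theo}

Flows that depend only on $x_1$ and have $U_2=0$ admit further entropies. The corresponding notion of entropy solution is recalled in Section \ref{oned}.

\begin{theo}\label{river}
Let $\alpha\le\gamma+\frac32$, which includes the laws of Manning and Ch\'ezy. Let $z$ be periodic, let $z$ and $f$ be independent of $x_2$, and consider one-dimensional data with $h_{0,\e}+\sqrt\e\,|U_{0,\e}|\le M$.
\begin{enumerate}
\item[(i)] There are $\e_0>0$ and $H$, depending only on $\alpha,\gamma,z,f,M$ and $T$, such that for all $\e\le\e_0$ and all $\delta\in(0,1]$ there is an entropy solution with $h\le H$.
\item[(ii)] The conclusions of Theorem \ref{main} hold for every sequence of entropy solutions with uniformly bounded depths that satisfies \eqref{data}. No relation between $\delta_\e$ and $\e$ is required, and $\delta_\e=0$ is allowed.
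\end{enumerate}
\end{theo}

\begin{rem}
We point out what is not proved. In two dimensions the growth bound on $H_\e$ is a hypothesis. As for the compressible Euler equations, the existence of weak solutions for general two-dimensional data is not known. In one dimension, Theorem \ref{river} provides both the solutions and the bound. The solutions in Theorem \ref{counter} satisfy the global energy inequality \eqref{EI}, and we do not know whether a local energy inequality would exclude such behaviour. The exponents in \eqref{small} are not claimed to be optimal, and we do not discuss uniqueness of the limit.
\end{rem}

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $\|\cdot\|_k$ for the norm of $L^k(\T_T)$, and double integrals extend over $\T_T$ unless stated otherwise. Spatial increments are denoted by $\tau_yg=g(\cdot+y)-g$, where always $|y|\le1$. Convolutions with the standard mollifier $\phi_\ell$, supported in $B_\ell$, are taken in space only. Constants $C$ may depend on $\alpha,\gamma,z,f,M$ and $T$, but not on $\e$ or $\delta$. The depth is identified with its representative that is weakly continuous in $L^2(\T)$.

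\subsection{Auxiliary tools}

\begin{lem}\label{testfn}
For $h\in L^\infty(\T)$ let $\varphi_y=\tau_{-y}\nabla\Delta^{-1}\tau_yh$. Then $\nabla\cdot\varphi_y=\tau_{-y}\tau_yh$, and for $2\le k<\infty$, with constants depending on $k$,
\begin{align*}
\|\nabla\varphi_y\|_{L^k}&\le C\|h\|_{L^k}, & \|\varphi_y\|_{L^k}&\le C|y|\,\|\tau_yh\|_{L^k},\\
\|\varphi_y\|_{L^k}&\le C|y|^{2/k}\|h\|_{L^2}, & \|\varphi_y\|_{L^\infty}&\le C|y|^{1/2}\|h\|_{L^4}.
\end{align*}
\end{lem}

\begin{proof}
The first two bounds follow from the Calder\'on--Zygmund estimate and $\|\tau_{-y}g\|_{L^k}\le|y|\|\nabla g\|_{L^k}$. The third follows from these two with $k=2$ and the Gagliardo--Nirenberg inequality $\|\varphi_y\|_{L^k}\le C\|\varphi_y\|_{L^2}^{2/k}\|\nabla\varphi_y\|_{L^2}^{1-2/k}$. The last is Morrey's inequality.
\end{proof}

For the counterexample we need the oscillatory lemma of \cite{DeSz} in its variable coefficient form, see \cite[Lemma 3.1]{DoFeMa} and \cite{Fe}.

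\begin{lem}\label{osc}
Let $Q=(0,1)^2\times I$ with a bounded open interval $I$. Let $\rho>0$, a vector field $q$ and a symmetric matrix field $\sS$ be continuous on $\overline Q$ with $\sS>q\otimes q/\rho$. Then there are vector fields $w_j$ and symmetric trace-free matrix fields $\mathsf G_j$ of class $C_0^\infty(Q)$ such that
$$
\nabla\cdot w_j=0,\qquad\partial_tw_j+\nabla\cdot\mathsf G_j=0,\qquad \sS+\mathsf G_j>(q+w_j)\otimes(q+w_j)/\rho .
$$
Moreover $w_j(t)\rightharpoonup0$ in $L^2$ uniformly in $t$, and
$$
\liminf_{j\to\infty}\iint_Q\frac{|w_j|^2}\rho\ge c_0\iint_Q\Big(\tr\sS-\frac{|q|^2}\rho\Big)^2,
$$
where $c_0>0$ depends only on an upper bound for $\tr\sS$.
\end{lem}

\subsection{Continuity in time and a chain rule}

\begin{lem}\label{chain}
Let $0\le h\in L^\infty(0,T;L^2(\T))$, $w:=h^{1+a}\in L^p(0,T;W^{1,p}(\T))$ and $W\in L^{p'}(\T_T)$. Suppose that $\partial_th+\nabla\cdot(h^aW)=f$. If $\Phi\in C^2([0,\infty))$ has a bounded second derivative, then for all $t\in[0,T]$
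\begin{equation}\label{chaineq}
\int_\T\Phi(h(t))-\Phi(h(0))\dd x=\int_0^t\!\!\int_\T\frac{\Phi''(h)}{1+a}\nabla w\cdot W+\Phi'(h)f .
\end{equation}
In particular $h\in C([0,T];L^2(\T))$.
\end{lem}

\begin{proof}
Let $h_\ell=h*\phi_\ell$ and $q_\ell=(h^aW)*\phi_\ell$. The identity holds for $h_\ell$, with $\nabla h_\ell\cdot q_\ell$ in place of $\frac1{1+a}\nabla w\cdot W$ and with $f$ mollified. It therefore suffices to prove that these products converge in $L^1(\T_T)$.

Fix $(x,t)$, let $B=B_\ell(x)$ and define $k$ by $k^{1+a}=\fint_Bw$. We may assume $k>0$, since otherwise $q_\ell(x,t)=0$. We have $k^a|h-k|\le|w-k^{1+a}|$, so the inequalities of Poincar\'e and H\"older give
$$
|\nabla h_\ell|\le\frac C\ell\fint_B|h-k|\le\frac C{k^{a}}\fint_B|\nabla w|,\qquad
|q_\ell|\le Ck^a\Big(\fint_B|W|^{1+a}\Big)^{\frac1{1+a}}.
$$
The powers of $k$ cancel in the product. Since $p>1$ and $1+a<p'$, the maximal function theorem provides an integrable majorant.

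At almost every point of $\{h=0\}$ we have $\nabla w=0$ and $\fint_B|\nabla w|\to0$, so the product tends to zero. At almost every point of $\{h>0\}$ the Sobolev function $w(\cdot,t)$ is differentiable in the $L^1$ sense. The map $s\mapsto s^{1/(1+a)}$ is differentiable at $w(x,t)$ and grows at most linearly, so $h(\cdot,t)$ is differentiable there in the same sense. Hence $\nabla h_\ell\to\frac1{1+a}h^{-a}\nabla w$, while $q_\ell\to h^aW$. Dominated convergence gives \eqref{chaineq}. The choice $\Phi(h)=h^2$ shows that $\|h(t)\|_{L^2}$ is continuous, which upgrades weak to strong continuity.
\end{proof}

\section{Energy estimates}\label{energy}

Throughout this section we assume \eqref{data} and $H_\e<\infty$, and we drop the index $\e$. We set
$$
q=hU,\qquad R=\e hU\otimes U,\qquad W=c(h)^{1/p'}U,\qquad\xi=|W|^{p'-2}W .
$$
Then $F\cdot U=|W|^{p'}=|\xi|^p$ and $F=c(h)^{1/p'}\xi$. From \eqref{law} we read off
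\begin{equation}\label{pointwise}
|q|\le\max\{h,1\}^a|W|,\qquad h|U|^2\le\max\{h,1\}^{2a-1}|W|^2,\qquad|F|\le h^{1-a}|\xi| .
\end{equation}

\begin{lem}\label{basic}
We have $\|E\|_{L^\infty(0,T)}+\|W\|_{p'}\le C$, and
$$
\|q\|_{L^{p'}(0,T;L^1)}+\sqrt\e\,\|q\|_{L^\infty(0,T;L^1)}\le C,\qquad\|q\|_{p'}\le CH^2,\qquad\|R\|_{p'/2}\le C\e H^3 .
$$
\end{lem}

\begin{proof}
Since $ap=\alpha<2$, Young's inequality gives $|q\cdot\nabla z|\le\frac12|W|^{p'}+C(1+h^2)$. The first bound follows from \eqref{EI} and Gronwall's lemma. The others follow from it, from \eqref{pointwise} and from H\"older's inequality.
\end{proof}

From now on we also assume that the friction can be split as $F=F'+F''$, where for some $\Lambda=\Lambda_\e\ge1$
\begin{equation}\label{split}
\|F'\|_p\le C\Lambda,\qquad\|F''\|_1\le C\sqrt\e,\qquad\e^{1/r}H^{9/2}\Lambda\to0 .
\end{equation}
Condition \eqref{small} implies \eqref{split} with $F''=0$. Indeed, $c(h)^{1/p'}\le H^{1/2}=:\Lambda$ if $a\le1$, and $c(h)^{1/p'}\le\delta^{1-a}=:\Lambda$ if $a>1$. We introduce the parameters
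$$
\vartheta=\e H^4,\qquad\kappa=\big(\vartheta^{1/r}H\Lambda\big)^{1/2},\qquad\ell=\vartheta\kappa^{-r}.
$$
Because $r\ge3$, \eqref{split} yields
\begin{equation}\label{param}
H\kappa\to0,\qquad\vartheta/\ell=\kappa^r,\qquad H\Lambda\ell^{1/r}=\kappa .
\end{equation}
We may assume $\kappa\le1$. Then $\sqrt\e$, $\vartheta$ and $\ell^{1/3}$ are all at most $\kappa$. Finally we fix $s=\min\{\frac32,\frac{p'}2\}>1$.

The next lemma will be applied twice, first to the momentum equation and then to its renormalized form. The test function $\varphi_y$ is built from $h(t)$ as in Lemma \ref{testfn}.

\begin{lem}\label{inter}
Suppose that $\e\partial_tm+\nabla\cdot B+\nabla\Theta=G$ in $\T_T$, where $|m|\le|q|$, $B\in L^s$, $\Theta\in L^\infty$ and $G\in L^1$. Then
$$
\iint\tau_y\Theta\;\tau_yh\le C\big(\vartheta+\sqrt{\vartheta|y|}+H\|B\|_s\big)+\iint|G||\varphi_y| .
$$
\end{lem}

\begin{proof}
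By the mass equation, $\partial_t\varphi_y=\tau_{-y}\nabla\Delta^{-1}\tau_y(f-\nabla\cdot q)$, and hence $\|\partial_t\varphi_y\|_2\le CH^2$. Moreover $\|\varphi_y\|_\infty\le CH|y|^{1/2}$ and $\|\nabla\varphi_y\|_{s'}\le CH$. After a mollification we may therefore test with $\zeta\varphi_y$, where $\zeta\in C_0^\infty(0,T)$, $0\le\zeta\le1$ and $\int|\zeta'|\le2$. Since $\tau_y$ is the adjoint of $\tau_{-y}$, we obtain
$$
\iint\zeta\,\tau_y\Theta\,\tau_yh=-\iint\e\zeta\,m\cdot\partial_t\varphi_y+\e\zeta'm\cdot\varphi_y+\zeta B:\nabla\varphi_y+\zeta G\cdot\varphi_y .
$$
By Lemma \ref{basic} the first three terms are bounded by $C\e H^4$, $C\sqrt\e H|y|^{1/2}$ and $CH\|B\|_s$. It remains to let $\zeta\uparrow1$.
\end{proof}

\begin{lem}\label{micro}
For $|y|\le\ell$ we have
$$
X(y):=\iint|\tau_yh|^2\big(h+h(\cdot+y)\big)\le C\kappa\ell .
$$
\end{lem}

\begin{proof}
We use Lemma \ref{inter} with $m=q$, $B=R$, $\Theta=h^2/2$ and $G=-F-h\nabla z$. By \eqref{split} and Lemma \ref{testfn},
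$$
\iint|G||\varphi_y|\le C\Lambda\ell\,\|\tau_yh\|_{p'}+C\sqrt{\vartheta\ell}.
$$
Since $\|\tau_yh\|_3^3\le X(y)$ and $|\tau_yh|\le H$, we have $\|\tau_yh\|_{p'}\le C\|\tau_yh\|_r\le CHX(y)^{1/r}$. Young's inequality and \eqref{param} now give
$$
X(y)\le C\big(\vartheta+\sqrt{\vartheta\ell}+(H\Lambda\ell)^{r'}\big)=C\ell\big(\kappa^r+\kappa^{r/2}+\kappa^{r'}\big)\le C\kappa\ell .\qedhere
$$
\end{proof}

This estimate allows us to remove the thin parts of the flow from the momentum equation. For $\lambda\in(0,\frac12)$ let $g$ be a smooth nondecreasing function with $g=0$ on $[0,\lambda]$ and $g=1$ on $[2\lambda,\infty)$. We put
$$
\Psi(h)=\int_0^hg(k)k\dd k,\qquad\tilde h=h*\phi_\ell,\qquad\tilde g=g(\tilde h).
$$

\begin{lem}[Renormalized momentum equation]\label{renorm}
We have $\|h-\tilde h\|_3\le C\ell^{1/3}$, and
\begin{equation}\label{reneq}
\e\partial_t(\tilde gq)+\nabla\cdot B+\nabla\Psi(h)=-\tilde g\big(F\one_{\{h\ge\lambda/2\}}+h\nabla z\big)+\mathcal E
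\end{equation}
with fields $B$ and $\mathcal E$ satisfying $\|B\|_s+\|\mathcal E\|_1\le C_\lambda\kappa$.
\end{lem}

\begin{proof}
The first claim is immediate from Lemma \ref{micro}. The function $\tilde g$ is bounded and satisfies $|\nabla\tilde g|\le C_\lambda H/\ell$. By the mass equation, $\|\partial_t\tilde g\|_2\le C_\lambda H^2/\ell$. We may thus multiply the momentum equation by $\tilde g$ and get
$$
\e\partial_t(\tilde gq)+\nabla\cdot(\tilde gR)+\nabla\big(\tilde g\tfrac{h^2}2\big)=-\tilde g(F+h\nabla z)+\e q\,\partial_t\tilde g+R\nabla\tilde g+\tfrac{h^2}2\nabla\tilde g .
$$
Let $\Gamma(h)=\frac12g(h)h^2-\Psi(h)$, so that $\nabla\Gamma(\tilde h)=\frac12\tilde h^2\nabla\tilde g$. Then \eqref{reneq} holds with $B=\tilde gR+SI$ and
\begin{align*}
S&=\big(g(\tilde h)-g(h)\big)\tfrac{h^2}2+\Gamma(h)-\Gamma(\tilde h),\\
\mathcal E&=\e q\,\partial_t\tilde g+R\nabla\tilde g+\tfrac12(h^2-\tilde h^2)\nabla\tilde g-\tilde gF\one_{\{h<\lambda/2\}} .
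\end{align*}

The function $\Gamma$ is Lipschitz. If $h>2$ and $g(\tilde h)\ne g(h)$, then $\tilde h<1$ and $h\le2|h-\tilde h|$. Therefore $|S|\le C_\lambda(|h-\tilde h|+|h-\tilde h|^2)$, and $\|B\|_s\le C_\lambda(\vartheta+\ell^{1/3})\le C_\lambda\kappa$.

By Lemma \ref{basic}, the first two terms of $\mathcal E$ have $L^1$ norm at most $C_\lambda\vartheta/\ell\le C_\lambda\kappa$. For the third term we set
$$
d=\fint_{B_\ell}|\tau_yh|\dd y,\qquad Z=\fint_{B_\ell}|\tau_yh|^2\big(h+h(\cdot+y)\big)\dd y .
$$
Then $|h-\tilde h|+\ell|\nabla\tilde h|\le Cd$, and Jensen's inequality gives $d^2h\le Z$ and $d^3\le Z$. Consequently
$$
|h^2-\tilde h^2||\nabla\tilde g|\le C_\lambda\ell^{-1}d^2(h+d)\le C_\lambda Z/\ell,
$$
and the integral of this is at most $C_\lambda\kappa$ by Lemma \ref{micro}. The last term of $\mathcal E$ vanishes outside the set $\{\tilde h-h>\lambda/2\}$, whose measure is at most $C_\lambda\ell$. By \eqref{split} and \eqref{param}, its $L^1$ norm is bounded by $C_\lambda\Lambda\ell^{1/p'}+C\sqrt\e\le C_\lambda\kappa$.
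\end{proof}

\section{Convergence to the DSW equation}\label{conv}

Since \eqref{small} implies \eqref{split}, Theorem \ref{main} is a special case of the following statement.

\begin{prop}\label{general}
The conclusions of Theorem \ref{main} hold if \eqref{small} is replaced by \eqref{split}.
\end{prop}

\begin{proof}
\emph{Step 1: strong convergence of the depth.} Define $k\in(2,\infty)$ by
$$
\tfrac1k=1-\tfrac1p-\tfrac12(1-a)_+ .
$$
This number is positive because $\alpha+p>2$. By \eqref{pointwise}, Lemma \ref{basic} and H\"older's inequality, the first term on the right-hand side of \eqref{reneq} is bounded by $C_\lambda$ in $L^1(0,T;L^{k'}(\T))$. We apply Lemma \ref{inter} to \eqref{reneq} and use the last two bounds of Lemma \ref{testfn}. This gives
$$
\iint\tau_y\Psi(h_\e)\,\tau_yh_\e\le C_\lambda\big(H\kappa+|y|^{2/k}\big).
$$
For $h_1>h_2\ge0$ we have $\Psi(h_1)-\Psi(h_2)\ge\frac12(h_1-h_2-2\lambda)_+^2$. Since $H\kappa\to0$, it follows that
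$$
\limsup_{\e\to0}\sup_{|y|\le\varrho}\|\tau_yh_\e\|_3\le C\lambda+C_\lambda\varrho^{\frac2{3k}} .
$$
As $\lambda$ is arbitrary, the left-hand side tends to zero with $\varrho$. For fixed $\varrho$, the mass equation and Lemma \ref{basic} show that $h_\e*\phi_\varrho$ is bounded in $W^{1,p'}(0,T;C^1(\T))$, hence precompact in $C(\T\times[0,T])$.

Along a subsequence we thus have $h_\e\to h$ and $\tilde h_\e\to h$ in $L^3(\T_T)$ and almost everywhere. Moreover $h_\e(t)\rightharpoonup h(t)$ in $L^2(\T)$ uniformly in $t$, and $h(0)=h_0$. We may also assume that $W_\e\rightharpoonup W$ in $L^{p'}$ and $\xi_\e\rightharpoonup\xi$ in $L^p$. No relation between $W$ and $\xi$ is known yet.

\emph{Step 2: the limit equations.} We have $q_\e=n_\e W_\e$ with $n_\e=h_\e^{1/p}\max\{h_\e,\delta_\e\}^{(1+\sigma)/p'}$. These factors are at most $\max\{h_\e,1\}^a$ and converge to $h^a$ almost everywhere, hence in $L^p$. So $q_\e\rightharpoonup q:=h^aW$ in $L^1$, and $\partial_th+\nabla\cdot q=f$.

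Once $\delta_\e\le\lambda/2$, we have $F_\e=h_\e^{1-a}\xi_\e$ on $\{h_\e\ge\lambda/2\}$. Since $(1-a)p'<1$,
$$
g(\tilde h_\e)h_\e^{1-a}\one_{\{h_\e\ge\lambda/2\}}\to g(h)h^{1-a}\quad\text{in }L^{p'}(\T_T).
$$
We can therefore pass to the limit in \eqref{reneq} and find
$$
\nabla\Psi(h)=-g(h)\big(h^{1-a}\xi+h\nabla z\big)\in L^1(\T_T).
$$
For $K>2\lambda$ the truncation $\min\{\max\{h,2\lambda\},K\}^{1+a}$ is a Lipschitz function of $\Psi(h)$. Its gradient is $-(1+a)(\xi+h^a\nabla z)\one_{\{2\lambda<h<K\}}$. We let $\lambda\to0$ and $K\to\infty$, noting that $w:=h^{1+a}$ is integrable. The result is $\nabla w\in L^p(\T_T)$ and
\begin{equation}\label{Xi}
\Xi=\tfrac1{1+a}\nabla w+h^a\nabla z=-\xi\one_{\{h>0\}} .
\end{equation}
For each $t$, the energy bound gives $w(t)\le C$ on half of $\T$. Poincar\'e's inequality then shows that $w\in L^p(0,T;W^{1,p}(\T))$. By Lemma \ref{chain}, $h\in C([0,T];L^2(\T))$ and
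\begin{equation}\label{limE}
\frac{\mathrm d}{\mathrm dt}\,\frac12\int_\T h^2\dd x=\int_\T\Xi\cdot W-q\cdot\nabla z+fh\dd x .
\end{equation}

\emph{Step 3: identification of the flux.} By Lemma \ref{basic} and Step 1, $E_\e\to\frac12\|h\|_{L^2(\T)}^2$ in $L^1(0,T)$. Let $0\le\zeta\in C_0^\infty(0,T)$ and
$$
L=\limsup_{\e\to0}\iint\zeta|W_\e|^{p'}=\limsup_{\e\to0}\iint\zeta|\xi_\e|^p .
$$
We pass to the limit in \eqref{EI} and use \eqref{limE}. Then we apply Young's inequality, \eqref{Xi} and weak lower semicontinuity. This yields
$$
L\le-\iint\zeta\,\Xi\cdot W\le\frac1p\iint\zeta|\Xi|^p+\frac1{p'}\iint\zeta|W|^{p'}\le L .
$$
Equality in Young's inequality means that $W=-|\Xi|^{p-2}\Xi$. Hence $u=h+z$ is an energy solution. Equality in the last step gives $\iint\zeta|W|^{p'}=L$, so $W_\e\to W$ strongly in $L^{p'}$ on compact time intervals in $(0,T)$. Together with $n_\e\to h^a$ in $L^p(\T_T)$, this proves (i).

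\emph{Step 4: uniform convergence.} By \eqref{EI}, the functions
$$
E_\e(t)-\int_0^t\!\!\int_\T fh_\e-q_\e\cdot\nabla z
$$
are nonincreasing up to null sets. They converge in $L^1(0,T)$ to a continuous function, and hence in $L^\infty_{\rm loc}(0,T)$. The integrals converge uniformly by (i), so $E_\e\to\frac12\|h\|^2_{L^2(\T)}$ in $L^\infty_{\rm loc}(0,T)$. Also $\int_\T h_\e h\dd x\to\int_\T h^2\dd x$ uniformly in $t$, because the range of $t\mapsto h(t)$ is compact in $L^2(\T)$. Expanding the square gives (ii).

\emph{Step 5: the last assertion.} We use \eqref{chaineq} with $\Phi''(h)=\min\{h,K\}^{\beta-1}$ and $\Phi(0)=\Phi'(0)=0$. With constants independent of $K$,
$$
\tfrac1{1+a}\nabla w\cdot W\le-\tfrac12|\Xi|^p+Ch^\alpha,\qquad\Phi''(h)h^\alpha+\Phi'(h)\le C(1+\Phi(h)).
$$
Gronwall's lemma and $K\to\infty$ give $h\in L^\infty(0,T;L^{\beta+1}(\T))$ and $h^{\beta-1}|\Xi|^p\in L^1(\T_T)$. Thus $h^{\beta-1}|\nabla w|^p$ is integrable. Since $(\beta-1-a)p=\beta-1$, this says that $\nabla h^\beta\in L^p(\T_T)$, and Poincar\'e's inequality completes the proof.
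\end{proof}

\section{Failure of the approximation}\label{fail}

In this section $\sigma>0$ and we prove Theorem \ref{counter}. We place many small islands in a layer of depth one. On each island the water is so thin that a very slow current produces a large friction force. A ring of tangential stress around the island keeps the surrounding water out. We first construct this picture for averaged quantities, and then realize it by convex integration.

We work on the time interval $I=(0,T+1)$. Errors that tend to zero weakly are removed by the following lemma.

\begin{lem}\label{correct}
Let $\e>0$ be fixed. Let $b_j\ge0$ and $g_j$ be continuous and uniformly bounded on $\T\times\overline I$, with $g_j(t)\rightharpoonup0$ in $L^2(\T)$ uniformly in $t$. Then there are continuous vectors $V_j(t)$ and symmetric trace-free fields $\mathsf M_j(x,t)$, both tending to zero uniformly, such that
$$
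\e V_j'+b_jV_j+\nabla\cdot\mathsf M_j=-g_j .
$$
\end{lem}

\begin{proof}
Solve $\e V_j'+V_j\int_\T b_j\dd x=-\int_\T g_j\dd x$ with $V_j(0)=0$. Then $V_j$ and $V_j'$ tend to zero uniformly, and $g_j+\e V_j'+b_jV_j$ has mean zero. Let $\varphi_j=-\Delta^{-1}(g_j+\e V_j'+b_jV_j)$ and $\mathsf M_j=\nabla\varphi_j+\nabla\varphi_j^{\top}-(\nabla\cdot\varphi_j)I$. Then $\nabla\cdot\mathsf M_j=\Delta\varphi_j$. The compact embedding $W^{2,4}\subset C^1$ shows that $\mathsf M_j\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: parameters.} In this proof $s$ and $\delta$ denote small powers of $\e$. We set
$$
s=\e^{\frac{p'+2}{p'-2}},\qquad v_0=\e^2s,\qquad\delta=\e^N,\qquad P_0=\e\delta v_0^2,\qquad d^2=\e^{-1}\delta^\sigma v_0^{1-p'}.
$$
Then $(s/\e)^{p'/2}=\e s$. Since $\sigma>0$, we can fix $N=N(\alpha,\gamma)$ so large that
\begin{equation}\label{Nlarge}
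\delta\le s\sqrt{P_0}\qquad\text{and}\qquad d^2P_0^{-\sigma/2}\e^{-p'/2}\le\e s .
\end{equation}
In particular $d\to0$. Below, $\e$ is small enough and $C$ does not depend on it.

\emph{Step 2: one island.} Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $\chi'\le C\sqrt\chi$. On the cell $Y=[-\frac12,\frac12]^2$ we define a radial function and a stress by
$$
P=P_0+(\tfrac12-P_0)\chi\big(\tfrac{|y|}d-2\big),\qquad\mathsf T=PI+|y|P'\,\frac{y^\perp\otimes y^\perp}{|y|^2},
$$
where $P'$ is the radial derivative and $y^\perp=(-y_2,y_1)$. Then $\nabla\cdot\mathsf T=0$ and $\mathsf T\ge PI$. Also $\int_Y\tr\mathsf T=\int_Y\nabla\cdot(Py)=1$. The depth is
$$
h=\delta+(\sqrt{2P_0}-\delta)\chi\big(\tfrac{|y|}d-1\big)\ \text{ for }|y|\le2d,\qquad h=\sqrt{2P}\ \text{ for }|y|\ge2d .
$$
It is smooth, takes values in $[\delta,1]$, and equals $1$ for $|y|\ge3d$. With $\theta(t)=1+2s-\frac{st}{T+1}$ we define a kinetic stress $\Sigma$, a speed $v>0$ and a friction coefficient $b$ by
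$$
\Sigma=\theta\,\mathsf T-\tfrac12h^2I,\qquad\e hv^2=\tr\Sigma,\qquad b=h^{-1-\sigma}v^{p'-2}.
$$
We claim that
\begin{equation}\label{lower}
h\Sigma\ge h\big(\theta P-\tfrac12h^2\big)I\ge\tfrac12\delta P_0I=\tfrac\e2(\delta v_0)^2I .
\end{equation}
For $|y|\ge2d$ we have $h(\theta P-\frac12h^2)\ge sP_0^{3/2}\ge\delta P_0$ by \eqref{Nlarge}. For $|y|\le2d$ this expression is a concave function of $h\in[\delta,\sqrt{2P_0}]$, and the bound holds at both end points. This proves \eqref{lower}.

The speed can be estimated in three regions.
\begin{itemize}
\item For $|y|\le2d$ we have $v\le2v_0$, and for $|y|\le d$ we have $v\ge v_0$.
\item For $2d\le|y|\le3d$ we have $h\ge\sqrt{P_0}$ and $|y|P'\le C\sqrt P$, so that $v^2\le C/\e$.
\item For $|y|\ge3d$ we have $v^2=(\theta-1)/\e\le2s/\e$, and $b=b_\infty(t)\le1$ does not depend on $y$.
\end{itemize}
It follows that
\begin{equation}\label{dissip}
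\int_Yh^{-\sigma}v^{p'}\dd y\le C\Big(d^2\delta^{-\sigma}v_0^{p'}+d^2P_0^{-\sigma/2}\e^{-p'/2}+(s/\e)^{p'/2}\Big)\le C\e s,
\end{equation}
whereas the mean friction coefficient is very large:
$$
\bar b(t):=\int_Y(b-b_\infty)\dd y\ge\pi d^2\delta^{-1-\sigma}v_0^{p'-2}-1\ge(\e\delta v_0)^{-1}.
$$

\emph{Step 3: a subsolution.} We set
$$
J(x,t)=-\frac{\nabla z(x)}{\bar b(t)}\int_Yh\dd y,\qquad\omega(y)=\Big(1-\chi\big(\tfrac{|y|}d-3\big)\Big)y^\perp,\qquad q^\circ=\nabla_y^\perp(J\cdot\omega).
$$
The field $q^\circ(x,y,t)$ has mean zero in $y$, equals $J$ for $|y|\le3d$, and satisfies $|q^\circ|\le C\e\delta v_0$. Therefore
\begin{equation}\label{balance}
\int_Ybq^\circ\dd y=\int_Y(b-b_\infty)q^\circ\dd y=\bar bJ=-\nabla z\int_Yh\dd y .
\end{equation}
We extend all functions of $y$ periodically and evaluate them at $y=kx$, $k\in\mathbb N$. Call a continuous pair $(q,\sS)$ on $\T\times\overline I$, with $\sS$ symmetric, a \emph{subsolution} if $\sS>\e q\otimes q/h$ and
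\begin{equation}\label{sub}
\nabla\cdot q=0,\qquad\e\partial_tq+\nabla\cdot\sS+\nabla\tfrac{h^2}2+h\nabla z=-bq,\qquad\tr\sS=\e hv^2 .
\end{equation}

Keep $\e$ fixed and let $k\to\infty$. The field $q^k=k^{-1}\nabla^\perp\big(J(x,t)\cdot\omega(kx)\big)$ is divergence free. It differs from $q^\circ(x,kx,t)$ by $O(1/k)$, and the same is true of the time derivatives. The stress $\Sigma+\frac12h^2I=\theta\,\mathsf T$ is divergence free. So the pair $(q^k,\Sigma)$ satisfies \eqref{sub} up to the error
$$
g_k=\e\partial_tq^k+bq^k+h\nabla z .
$$
This error is bounded, and by \eqref{balance} it tends to zero weakly, uniformly in $t$. By Lemma \ref{correct} and \eqref{lower}, the pair $(q^k+V_k,\Sigma+\mathsf M_k)$ is a subsolution for large $k$. We fix such a $k$.

\emph{Step 4: convex integration.} Every subsolution satisfies $|q|\le hv$ and $0\le\sS\le\e hv^2I$. Let $\mathcal X$ be the weak closure in $L^2(\T\times I)$ of the set of first components of subsolutions. This is a nonempty compact metrizable space. For each $q\in\mathcal X$ there is a bounded $\sS\ge\e q\otimes q/h$ with \eqref{sub}. The identity map from $\mathcal X$ into $L^2$ with the strong topology is a pointwise limit of continuous maps, namely mollifications. By Baire's theorem it has a point of continuity $q$.

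We claim that $|q|=hv$ almost everywhere. Suppose not, and take subsolutions $(q_i,\sS_i)$ with $q_i\to q$ weakly, hence strongly. Choose $\tau_i\to0$, $\tau_i>0$, with $\sS_i-\tau_iI>\e q_i\otimes q_i/h$. After rescaling time, we apply Lemma \ref{osc} to $q_i$, $\sS_i-\tau_iI$ and $\rho=h/\e$. We then apply Lemma \ref{correct} with $g_j=bw_j$. Thanks to the margin $\tau_i$, the pairs
$$
(q_i+w_j+V_j,\ \sS_i+\mathsf G_j+\mathsf M_j)
$$
are subsolutions for large $j$. Their first components converge weakly to $q_i$. For large $i$, the quantity $\liminf_j\|w_j\|_{L^2}$ is bounded below by a positive number independent of $i$. A diagonal sequence then converges to $q$ weakly but not strongly, which is a contradiction.

Thus $\sS-\e q\otimes q/h$ is nonnegative and has trace zero, so it vanishes. For $U=q/h$ we have $|U|=v$ and $bq=h^{-\sigma}|U|^{p'-2}U$. Hence $(h,U)$ solves \eqref{SW} with the exact law.

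\emph{Step 5: the energy.} The field $q$ is weakly continuous in time. Choose $t_0\in(0,1)$ with $|q(t_0)|=hv(t_0)$ almost everywhere, and take $t_0$ as the initial time. On the null set of times where this identity fails we redefine $U$ so that $|U|=v$. Then
$$
E(t)=\frac12\int_Y\tr\Sigma+h^2\dd y=\frac{\theta(t)}2,\qquad E'(t)=-\frac s{2(T+1)} .
$$
Moreover $\int_\T q\cdot\nabla z\dd x=0$, since $q$ is divergence free and $z$ is periodic. By \eqref{dissip}, the inequality \eqref{EI} holds for small $\e$.

The depth equals $1$ outside a set of measure $9\pi d^2$. So the kinetic energy $E-\frac12\int_\T h^2\dd x$ is at most $s+Cd^2$. Since $h\le1$, \eqref{dissip} also gives $\|q\|_{p'}^{p'}\le C\e s$. Finally, if $1+z$ solved \eqref{DSW}, then testing with $z$ would give $\int_\T|\nabla z|^p\dd x=0$.
\end{proof}

\section{One-dimensional flows}\label{oned}

We write $x$ for $x_1$ and treat $U$ as a scalar. In the variables $s=t/\sqrt\e$, $V=\sqrt\e\,U$ and $m=hV$, the system \eqref{SW} reads
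$$
h_s+m_x=\sqrt\e f,\qquad m_s+\big(hV^2+\tfrac12h^2\big)_x=-F-hz' .
$$
Let $\mathrm d\mu=\frac2\pi\sqrt{1-\omega^2}\dd\omega$ on $[-1,1]$. For $\psi\in C^2(\R)$ the kinetic entropy and its flux are
$$
\eta=h\int\psi(V+2\sqrt h\,\omega)\dd\mu,\qquad\mathfrak q=h\int(V+\sqrt h\,\omega)\,\psi(V+2\sqrt h\,\omega)\dd\mu .
$$
We regard $\eta$ as a function of $(h,m)$. The choice $\psi(k)=k^2/2$ gives the energy density $\eta^*$. With $k=V+2\sqrt h\,\omega$ we have
\begin{equation}\label{etader}
\eta_m=\int\psi'(k)\dd\mu,\qquad\eta_h=\int\psi(k)-k\psi'(k)+3\sqrt h\,\omega\,\psi'(k)\dd\mu .
\end{equation}

\begin{defin}
A bounded one-dimensional weak solution is an \emph{entropy solution} if for every convex $\psi\in C^2(\R)$
\begin{equation}\label{entropy}
\eta_s+\mathfrak q_x\le\sqrt\e\,\eta_hf-\eta_m(F+hz')
\end{equation}
holds in the sense of distributions, including the initial values.
\end{defin}

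We use the following facts from \cite{LiPeTa,LiPeSo}. The entropy $\eta$ is convex if $\psi$ is. On sets of the form $\{0<h\le C,\ |m|\le Ch\}$, the gradient of $\eta$ is bounded and $\pm\nabla^2\eta\le C_\psi\nabla^2\eta^*$. If a sequence $(h,m)$ takes values in such a set, and $\eta_s+\mathfrak q_x$ is precompact in $H^{-1}_{\rm loc}$ for every $\psi$, then a subsequence converges almost everywhere.

\begin{proof}[Proof of Theorem \ref{river} (ii)]
We verify \eqref{split} with $\Lambda=1$. We integrate \eqref{entropy} with $\psi(k)=(k^2+j^{-2})^{1/2}$ and let $j\to\infty$. By \eqref{etader} and convexity we have $\eta_h\le1+3\sqrt h$. Moreover $\eta\ge0$, $\eta_mF\ge0$, and the initial entropy is bounded. In the limit, $\eta_m$ has the sign of $V$ and
$$
|\eta_m|=\mu\big(\{2\sqrt h\,|\omega|<|V|\}\big),
$$
which is comparable to $\min\{1,|V|/\sqrt h\}$. Returning to the time variable $t$, we obtain
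$$
\iint|F|\min\Big\{1,\frac{|V|}{\sqrt h}\Big\}\le C\sqrt\e+C\iint\sqrt h\,|V|\le C\sqrt\e .
$$
The last step uses \eqref{pointwise} and the bound on the depth.

Let $F''$ be the restriction of $F$ to the supercritical set $\{|V|>\sqrt h\}$, and let $F'=F-F''$. Then $\|F''\|_1\le C\sqrt\e$ and $\iint h^{-1/2}|F'||U|\le C$. By \eqref{pointwise} and $\alpha-p\le\frac12$,
$$
|F|^p\le h^{p-\alpha}|F||U|\le Ch^{-1/2}|F||U| .
$$
Hence $\|F'\|_p\le C$, and Proposition \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{river} (i)]
For $\nu>0$ we consider the viscous system
\begin{align*}
h_s+m_x&=\sqrt\e f+\nu h_{xx},\\
m_s+\big(hV^2+\tfrac12h^2\big)_x&=-F-hz'-\sqrt\nu\sqrt h\,V+\nu m_{xx}.
\end{align*}
Here $z$, $f$ and the initial values of $h$ and $m$ are mollified at the scale $\sqrt\nu$, and $\nu$ is added to the initial depth. A classical solution with $h>0$ exists for a short time. A direct computation shows that $w=V+2\sqrt h$ satisfies
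\begin{align*}
w_s+(V+\sqrt h)w_x={}&\nu w_{xx}+2\nu\frac{h_x}hw_x-\frac{3\nu}2\frac{h_x^2}{h^{3/2}}-\sqrt\nu\frac V{\sqrt h}\\
&-z'-\frac Fh+\sqrt\e f\,\frac{\sqrt h-V}h .
\end{align*}
We compare $w$ with the barrier
$$
B=2\sqrt{L_0+L_1t-z(x)},\qquad L_1=2\|f\|_\infty+1 .
$$
The constant $L_0$ is so large that $B\ge2$ and that $|V|+2\sqrt h<B$ initially. Let $H$ be an upper bound for $B^2/4$ that is independent of $\nu$.

Suppose that $|V|+2\sqrt h$ touches $B$ at a first time. By reflection we may assume that $V\ge0$ at the touching point. There we have $w=B$, $w_s\ge B_s=2\sqrt\e L_1/B$, $w_x=B_x=-2z'/B$ and $\nu w_{xx}\le\nu B_{xx}\le C\sqrt\nu$. Using $V=B-2\sqrt h$, we find for small $\nu$ that
\begin{gather*}
-(V+\sqrt h)B_x-z'=\frac{z'V}B,\qquad\frac{\sqrt h-V}h\le\frac9{4B},\qquad\frac Fh\ge H^{-1-\sigma}U^{p'-1},\\
2\nu\frac{h_x}hB_x-\frac{3\nu}2\frac{h_x^2}{h^{3/2}}-\sqrt\nu\frac V{\sqrt h}\le\frac{\frac23\nu B_x^2-\sqrt\nu B}{\sqrt h}+2\sqrt\nu\le2\sqrt\nu .
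\end{gather*}
Inserting this into the equation for $w$ and using Young's inequality, we get
$$
\frac{2\sqrt\e}B\le C\sqrt\e\,U-H^{-1-\sigma}U^{p'-1}+C\sqrt\nu\le C\e^{\frac1{2(1-\gamma)}}+C\sqrt\nu .
$$
This is impossible if $\e\le\e_0$ and $\nu$ is small in terms of $\e$. Hence $|V|+2\sqrt h<B$, and in particular $h\le H$. Since $V$ is bounded, the parabolic Harnack inequality for the first equation keeps $h$ away from zero. The solution therefore exists up to the time $t=T$.

Now fix $\e$ and $\delta>0$ and let $\nu\to0$. All source terms are bounded, so the energy identity bounds $\nu\iint h_x^2+hV_x^2$. Consequently $\eta_s+\mathfrak q_x$ is the sum of $\nu\eta_{xx}$, which tends to zero in $H^{-1}_{\rm loc}$, and of terms bounded in $L^1$. It is also bounded in $W^{-1,\infty}$, so by Murat's lemma it is precompact in $H^{-1}_{\rm loc}$. Thus $(h,m)$ converges almost everywhere along a subsequence.

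Because $\delta>0$, the quantities $F$ and $\eta_m(F+hz')$ are continuous in $(h,m)$ up to $h=0$. For convex $\psi$, \eqref{etader} shows that $\eta_h$ is upper semicontinuous there, as $\psi(k)-k\psi'(k)\le\psi(0)$. Since $f\ge0$, the equations and the inequalities \eqref{entropy} pass to the limit. The choice $\psi(k)=k^2/2$ gives \eqref{EI}.
\end{proof}

\end{document}
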